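\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}

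\begin{document}

\title[The inductive BNAW condition for $F_4(q)$]{The inductive blockwise Navarro--Alperin weight condition for the Chevalley groups $F_4(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $q$, we show that $F_4(q)$ satisfies the Galois refinement of the inductive blockwise Alperin weight condition at every odd prime. For even $q$, we construct a bijection that is equivariant for all group and Galois automorphisms and has the required Clifford theoretic properties with respect to field automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime. According to Alperin's weight conjecture, an $\ell$-block of a finite group has as many irreducible Brauer characters as conjugacy classes of weights. Sp\"ath \cite{Sp} reduced this to a stronger property of simple groups, the inductive blockwise Alperin weight condition. An, Hiss and L\"ubeck \cite{AHL} established that property for $F_4(q)$ at the odd primes not dividing $q$, and Feng, Yu and Zhang \cite{FYZ} added the prime~$2$. A recent preprint of OpenAI \cite{OA} gives a proof of the numerical conjecture for all finite groups.

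None of these results takes Galois automorphisms into account. In analogy with Navarro's refinement of the McKay conjecture \cite{Na}, one expects a bijection between Brauer characters and weights that commutes with the group $\cH$ generated by the Frobenius automorphism of the coefficient field. Turull \cite{Tu} proved this for $\ell$-solvable groups. Feng, Fu and Zhou \cite{FFZ1,FFZ2} reduced the general case to the \emph{inductive blockwise Navarro--Alperin weight condition} (inductive BNAW condition) for simple groups. This condition implies Sp\"ath's. It also requires Galois automorphisms to act in the same way on the extensions of corresponding characters. It is known for groups of Lie type in defining characteristic \cite[Theorem~1.6]{FFZ2} and for $G_2(q)$ with $q\ge5$ \cite{Zh1}. Its block-free version is known for the Suzuki and Ree groups \cite{Zh2}. We prove the following strengthening of the main theorem of \cite{AHL}.

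\begin{mthm}
Let $\ell$ be an odd prime and let $G=F_4(q)$.
\begin{itemize}
\item[\rm(a)] If $q$ is odd, then $G$ satisfies the inductive blockwise Navarro--Alperin weight condition at $\ell$.
\item[\rm(b)] If $q$ is even, there is a block preserving, $(\Aut(G)\times\cH)$-equivariant bijection between the irreducible $\ell$-Brauer characters of $G$ and its classes of $\ell$-weights. It gives block isomorphisms of $\cH$-triples with respect to the subgroup of index~$2$ in $\Aut(G)$ generated by the inner and the field automorphisms.
\end{itemize}
\end{mthm}

The full condition is expected to hold for all $q$ and all $\ell$, and we do not prove this. We leave open the prime $\ell=2$, the faithful blocks of $2.F_4(2)$, and, for even $q$, the compatibility of extensions with the exceptional graph automorphism.

The main task is to compare the Galois action on extensions of a Brauer character and of a weight, where both extensions must lie in a prescribed block. We do not compute these extensions. We descend along a chain of Levi subgroups to an $e$-cuspidal character and show that the Galois action is preserved at each step. A step is given by a generalized decomposition map at an $\ell$-element $d$. A field automorphism usually normalizes $\langle d\rangle$ without centralizing it, so this map is not defined on the extended group. We replace it by the Tate cohomology of a lattice, on which the whole normalizer acts. No decomposition numbers need to be known.

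Several ingredients come from earlier work. The description of the blocks and weight subgroups is that of \cite{AHL}. The reduction to isolated blocks rests on \cite{BR,BDR} and follows the strategy of Ruhstorfer \cite{Ru} and Feng, Li and Zhang \cite{FLZ}. Generalized decomposition maps are used as in \cite{BMM}. The transfer of rationality along coprime multiplicities is a familiar device; compare \cite[Lemma~3.3]{Zh1}.

In Section~2 we reformulate the inductive condition and prove the lemmas needed for the descent. Section~3 reduces the problem to isolated blocks of Levi subgroups. These blocks and the chain of Levi subgroups are described in Section~4. Section~5 determines the action on the weights, and Section~6 carries out the descent. Section~7 treats the principal $3$-block and completes the proof.

\section{Notation and preliminaries}

\subsection*{Characters and Galois automorphisms}
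Let $k$ be a finite field of characteristic $\ell$ that is large enough for all groups and modules considered, and let $\cO$ be its ring of Witt vectors. The group $\cH=\mathrm{Gal}(k/\F_\ell)$ acts on $\cO$ and on Brauer characters. It also acts on ordinary characters, where we let it fix the roots of unity of $\ell$-power order. A character is \emph{$\ell$-rational} if its values lie in $\cO$. Blocks are identified with their idempotents.

\subsection*{Blocks and weights}
Let $b$ be a block of a finite group $L$. We write $\cW(b)$ for the set of $L$-classes of $b$-weights. By Clifford correspondence, a $b$-weight is given by a $b$-Brauer pair $(R,b_R)$ and a defect zero character $\varphi$ of $N_L(R,b_R)/R$ lying over $b_R$. We view $\varphi$ as an ordinary or as a Brauer character, as convenient. The Green correspondent of the simple $kN_L(R)$-module induced from $\varphi$ is the \emph{weight module}. It is an indecomposable $\ell$-permutation $kLb$-module with vertex $R$, and it determines the class of the weight.

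\subsection*{The inductive condition}
Let $G\unlhd A$. Conjecture~1.3 of \cite{FFZ2} asks, for each block $b$ of $G$, for an $(A\times\cH)_b$-equivariant bijection $\IBr(b)\to\cW(b)$ such that
\begin{equation}\label{triples}
(A_{\theta^{\cH}},G,\theta)_{\cH}\ \geqslant_b\ (N_A(R)_{\varphi^{\cH}},N_G(R),\varphi)_{\cH}
\end{equation}
whenever $\theta$ corresponds to $(R,\varphi)$. Here $\varphi$ is taken as a character of $N_G(R)$. For a simple group $G$ with trivial Schur multiplier, the inductive BNAW condition is this statement for $A=\Aut(G)$, by the Butterfly Theorem of \cite[Section~2]{FFZ2}.

Suppose that $C_A(G)=1$ and that the bijection is equivariant. By the definition of $\geqslant_b$ and \cite[Theorem~2.2]{FFZ2}, the relation \eqref{triples} holds if $\theta$ and $\varphi$ have extensions $\tilde\theta\in\IBr(A_\theta)$ and $\tilde\varphi\in\IBr(N_A(R)_\varphi)$ with the following properties.
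\begin{itemize}
\item[(i)] For all $G\le J\le A_\theta$ we have $\bl(\tilde\varphi_{N_J(R)})^J=\bl(\tilde\theta_J)$.
\item[(ii)] Every element of $(N_A(R)\times\cH)_\varphi$ multiplies $\tilde\theta$ and $\tilde\varphi$ by the same linear character of $A_\theta/G$.
\end{itemize}
We restate these requirements in a form that also applies to Levi subgroups.

\begin{hypo}\label{hyp}
Let $L\le A$ be finite groups and let $L\unlhd\Sigma\le A\times\cH$. Assume that $\Sigma/L$ is abelian and that $(\Sigma\cap A)/L$ is cyclic. Let $b$ be a $\Sigma$-stable block of $L$.
\end{hypo}

Let $L\le V\le\Sigma$. Let $\hat L/L$ be the Hall $\ell'$-subgroup of $(V\cap A)/L$, and put $\Lambda=\Irr(\hat L/L)$. Then $\Lambda$ permutes transitively the blocks of $\hat L$ covering $b$. Fix one such block $\hat b$, and let $\Lambda_0$ be its stabilizer in $\Lambda$. For a $b$-Brauer pair $(R,b_R)$ put
\[
\hat b_R=\Br_R(\hat b)\,b_R .
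\]
This is an idempotent supported on the stabilizer of $b_R$ in $C_{\hat L}(R)$, and it is central in $kN_{\hat L}(R,b_R)$.

Let $x\in\IBr(b)\cup\cW(b)$ be $V$-invariant. If $x$ is a Brauer character, an \emph{admissible extension} $\hat x$ is an extension of $x$ to $\hat L$ lying in $\hat b$. If $x$ is the class of $(R,b_R,\varphi)$, it is an extension of $\varphi$ to $N_{\hat L}(R,b_R)$ lying in $\hat b_R$. In both cases the admissible extensions form one $\Lambda_0$-orbit. The equation $\hat x^a=\mu_a\hat x$ defines a $1$-cocycle $\mu\colon V/L\to\Lambda$, where for a weight the representative $a$ is chosen to fix $(R,b_R)$.

\begin{dfn}
Two $V$-invariant elements of $\IBr(b)\cup\cW(b)$ are \emph{$V$-linked} if they have admissible extensions with the same cocycle. The triple $(\Sigma,L,b)$ is \emph{good} if
\begin{itemize}
\item[(1)] the $\Sigma$-sets $\IBr(b)$ and $\cW(b)$ are isomorphic, and
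\item[(2)] for all $L\le V\le\Sigma$, any two $V$-invariant elements of $\IBr(b)\cup\cW(b)$ are $V$-linked.
\end{itemize}
\end{dfn}

\noindent Twisting by $\Lambda$ shows that this does not depend on the choice of $\hat b$.

\begin{lem}\label{criterion}
Let $G\unlhd A$ with $A/G$ cyclic and $C_A(G)=1$. Let $b$ be a block of $G$ and put $\Sigma=(A\times\cH)_b$. If $(\Sigma,G,b)$ is good, then every $\Sigma$-equivariant bijection $\IBr(b)\to\cW(b)$ satisfies \eqref{triples}.
\end{lem}

\begin{proof}
Let $\theta$ correspond to $(R,\varphi)$, and take $V=\Sigma_\theta$. Admissible extensions with the same cocycle give extensions to $\hat G$ and to $N_{\hat G}(R)$. These extend uniquely to Brauer characters $\tilde\theta$ and $\tilde\varphi$, and (ii) holds. Admissibility is (i) for $J=\hat G$. As block induction is compatible with covering \cite[Lemmas~2.3, 2.4]{KS1}, we get (i) for all $J\le\hat G$. For arbitrary $J$, the quotient $J/(J\cap\hat G)$ is an $\ell$-group, so (i) follows from the uniqueness of the covering block.
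\end{proof}

\subsection*{Three lemmas for the descent}
For a prime $r$, let $V_r/L$ be the Sylow $r$-subgroup of $V/L$.

\begin{lem}\label{sylow}
Let $x,y\in\IBr(b)\cup\cW(b)$ be $V$-invariant. They are $V$-linked if $\Lambda_0=1$, or if they are $V_r$-linked for all primes $r\ne\ell$.
\end{lem}

\begin{proof}
Choose admissible extensions with cocycles $\mu$ and $\mu'$. Since $\mu_a\hat b=\hat b^a=\mu'_a\hat b$, the cocycle $\mu/\mu'$ has values in $\Lambda_0$. Changing the extensions changes it by an arbitrary coboundary of $\Lambda_0$. So $x$ and $y$ are $V$-linked if and only if its class in $H^1(V/L,\Lambda_0)$ vanishes. Restriction to $V_r/L$ is injective on the $r$-part of this group. Restriction of characters to $\hat L\cap V_r$ identifies the restricted $r$-part of the class with the class defined by $V_r$.
\end{proof}

Suppose now that $V/L$ is an $r$-group, $r\ne\ell$, and let $\mu\colon V/L\to\Lambda$ be a cocycle. Let $V'\le V$. We call a virtual ordinary or Brauer character $\delta$ of $V'\cap A$ \emph{$\mu$-stable} if $\delta^a=\mu_a\delta$ for all $a\in V'$.

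\begin{lem}\label{parity}
Let $K\le L$ be a normal subgroup of $V'$ of $r$-power index. Let $\xi$ be a $V'$-invariant irreducible ordinary or Brauer character of $K$. If $\delta$ is $\mu$-stable and the multiplicity of $\xi$ in $\delta_K$ is prime to $r$, then some constituent of $\delta$ is a $\mu$-stable extension of $\xi$.
\end{lem}

\begin{proof}
The $r$-group $V'/K$ acts by $\psi\mapsto\mu_a^{-1}\psi^a$ on the constituents of $\delta$ over $\xi$ and preserves their multiplicities. For each of them, $\psi(1)/\xi(1)$ is a power of $r$. So every orbit contributes a multiple of $r$ to the multiplicity of $\xi$, unless it consists of a single extension of $\xi$.
\end{proof}

\begin{lem}\label{tate}
Let $H$ be a finite group and $Z\le Q\le H$ be $\ell$-subgroups with $Z\unlhd H$ and $|Q:Z|=\ell$. Let $U$ be an $\cO H$-lattice with character $\chi_U$ on which $Z$ acts trivially. Let $\delta_U$ be the Brauer character of the virtual $kN_H(Q)$-module
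\[
\hat H^0(Q/Z,U)-\hat H^{-1}(Q/Z,U).
\]
\begin{itemize}
\item[\rm(a)] If $d\in Q\setminus Z$ and $g\in C_H(d)$ is $\ell$-regular, then $\delta_U(g)=\chi_U(dg)$.
\item[\rm(b)] A $Q$-fixed element $c\in\cO C_H(Z)$ acts on both cohomology groups as $\Br_Q(c)$.
\end{itemize}
\end{lem}

\begin{proof}
Tate cohomology of $Q/Z$ is annihilated by $\ell$. As $\cO$ is unramified, both groups are $k$-vector spaces.

(a) Splitting $U$ into eigenspaces for $g$, we may assume $g=1$. By Herbrand's lemma, the difference of the two dimensions is additive and depends only on the character of $Q/Z$ on $U$. It is $1$ for the trivial lattice and $-1$ for $\cO[\zeta_\ell]$. These are also the traces of $d$, and the two lattices afford all simple modules over the fraction field of $\cO$.

(b) The part of $c$ supported outside $C_H(Q)$ is a relative trace from $Z$ to $Q$. Such a trace acts as zero on Tate cohomology.
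\end{proof}

\section{Reduction to isolated blocks}

\begin{prop}\label{transfer}
Let $(\Sigma,G,b)$ and $(\Sigma',L,c)$ satisfy Hypothesis~{\rm\ref{hyp}}, with $\Sigma=G\Sigma'$ and $G\cap\Sigma'=L$. Let $\cC$ be a splendid Rickard complex of $(kGb,kLc)$-bimodules whose homology is concentrated in one degree. Assume that $\Sigma'$ fixes the homotopy type of $\cC$.

Then there are $\Sigma'$-equivariant bijections $\IBr(c)\to\IBr(b)$ and $\cW(c)\to\cW(b)$. If $(\Sigma',L,c)$ is good, so is $(\Sigma,G,b)$.
\end{prop}

\begin{proof}
The homology of $\cC$ induces a Morita equivalence. This gives the first bijection.

Let $\mathcal P_n(b)$ be the additive category of $\ell$-permutation $kGb$-modules whose indecomposable summands have vertices of order at most $\ell^n$. The Brauer construction identifies the additive quotient $\mathcal P_n(b)/\mathcal P_{n-1}(b)$ with the category of projective modules for
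\[
\prod_{R}k[N_G(R)/R]\,\overline{\Br_R(b)},
\]
where $R$ runs through the classes of $\ell$-subgroups of order $\ell^n$. Indeed, the endomorphism of $k[G/R]$ given by a double coset $RgR$ factors through $k[G/(R\cap R^g)]$, so only the elements $g\in N_G(R)$ contribute in the quotient.

The terms of $\cC$ and of its dual are $\ell$-permutation bimodules that are projective on both sides. Tensoring with them does not increase the orders of vertices. Hence $\cC$ induces an equivalence between the bounded homotopy categories of $\mathcal P_n(c)/\mathcal P_{n-1}(c)$ and $\mathcal P_n(b)/\mathcal P_{n-1}(b)$. Such an equivalence matches the simple blocks of the two algebras, and these are the classes of weights with $|R|=\ell^n$. This gives the second bijection. Both bijections depend only on the homotopy type of $\cC$, so they are equivariant.

Now let $G\le V\le\Sigma$ and put $V'=V\cap\Sigma'$. We identify $\hat G/G$ with $\hat L/L$. After removing contractible summands, $\cC$ is an indecomposable complex whose isomorphism class is $\Sigma'$-stable. As $\hat L/L$ is a cyclic $\ell'$-group, $\cC$ extends to $(G\times L)\Delta\hat L$, uniquely up to twisting by $\Lambda$. By \cite{Mar}, inducing an extension to $\hat G\times\hat L$ gives a splendid Rickard complex $\hat\cC$ for $k\hat Gb$ and $k\hat Lc$. The resulting equivalence commutes with twisting by $\Lambda$ and with restriction to $G$ and $L$. Moreover, $\hat\cC^a\cong\kappa_a\otimes\hat\cC$ with $\kappa_a\in\Lambda$ for $a\in V'$.

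Choose $\hat b$ and $\hat c$ to correspond under $\hat\cC$. The admissible extensions of a weight correspond to the extensions of its weight module that lie in the chosen block. The two bijections defined by $\hat\cC$ therefore send admissible extensions to admissible extensions, and they multiply every cocycle by $\kappa$. So linked elements have linked images.
\end{proof}

From now on, $\bG$ is a simple algebraic group of type $F_4$ in characteristic $p$. Let $F_p$ be its standard Frobenius morphism, $F=F_p^f$ and $G=\bG^F=F_4(q)$. The prime $\ell$ is odd and different from $p$. We write $K=\bK^F$ for an $F$-stable subgroup $\bK$. We use the notation $\cE(K,s)$ and $\cE_\ell(K,s)$ for Lusztig series and the associated unions of blocks.

Let $b\subseteq\cE_\ell(G,s)$ be a block. Let $\bL^*$ be the smallest Levi subgroup of $\bG^*$ containing the connected group $C_{\bG^*}(s)$, so that $s$ is isolated in $\bL^*$. Let $\bL\le\bG$ be dual to $\bL^*$.

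\begin{cor}\label{jordan}
Let $G\le A\le\Aut(G)$ and $\Sigma=(A\times\cH)_b$. Let $\Sigma'$ be the stabilizer in $\Sigma$ of $\bL$ and $\cE_\ell(L,s)$. Then Proposition~{\rm\ref{transfer}} applies to $(\Sigma,G,b)$ and $(\Sigma',L,c)$ for some block $c\subseteq\cE_\ell(L,s)$.
\end{cor}

\begin{proof}
The pair $(\bL,\cE_\ell(L,s))$ is determined by $b$ up to $G$-conjugacy, and its stabilizer in $G$ is $L$. Thus $\Sigma=G\Sigma'$ and $G\cap\Sigma'=L$.

Choose a parabolic subgroup $\mathbf P$ with Levi complement $\bL$. Take the complex of $\ell$-permutation modules attached to its Deligne--Lusztig variety, and cut it by the idempotent of $\cE_\ell(L,s)$. By \cite[Th\'eor\`eme~11.8]{BR} and \cite[Theorem~7.6]{BDR}, the result is a splendid Rickard complex with homology in one degree. Let $c$ correspond to $b$.

The complex of the variety is defined over $\F_\ell$, and the elements of $A$ are induced by bijective endomorphisms of $\bG$ commuting with $F$. So an element of $\Sigma'$ carries our complex to the one defined by another parabolic subgroup with Levi complement $\bL$. As $C_{\bG^*}(s)\le\bL^*$, the two are homotopy equivalent up to a shift by \cite[Theorem~7.2]{BDR}. The shift is zero, because their homology lies in the same degree.
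\end{proof}

\section{The isolated blocks of the Levi subgroups}

In Sections~4--6 we put $A=G\rtimes\langle F_p\rangle$ and work with a triple $(\Sigma,L,b)$ satisfying Hypothesis~\ref{hyp}. Here $\bL$ is an $F$-stable Levi subgroup of $\bG$ normalized by $\Sigma$, possibly $\bG$ itself, and $b\subseteq\cE_\ell(L,s)$ with $s$ isolated in $\bL^*$. We assume that $b$ has positive defect and is not the principal $3$-block of $G$. Let $e$ be the order of $q$ modulo $\ell$.

\subsection*{Recollections}
The following facts are known.

\begin{thm}\label{known}
There are an $e$-split Levi subgroup $\bM$ of $\bL$ and a character $\lambda\in\cE(M,s)$, unique up to $L$-conjugacy, with the following properties. Put $N=N_L(\bM,\lambda)$, $W=N/M$ and $Z=Z(M)_\ell$.
\begin{itemize}
\item[\rm(a)] We have $C_{\bL}(Z)=\bM$, and $\lambda$ is the canonical character of a $b$-Brauer pair $(Z,b_M)$. A defect group of $b$ is an extension of $Z$ by a Sylow $\ell$-subgroup of $W$.
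\item[\rm(b)] Let $\bM\le\bK\le\bL$ be $e$-split and put $W_K=N_K(\bM,\lambda)/M$. The constituents $\chi^K_\eta$ of $R_{\bM}^{\bK}(\lambda)$ are labelled by the $\eta\in\Irr(W_K)$ and form a basic set for a block $b_K$ of $K$, with $b_L=b$. If $\bM\le\bK'\le\bK$ is $e$-split, the part of ${}^*\!R^{\bK}_{\bK'}(\chi^K_\eta)$ in $b_{K'}$ is
\[
\sum_{\eta'}\pm\langle\eta_{W_{K'}},\eta'\rangle\,\chi^{K'}_{\eta'} .
\]
\item[\rm(c)] The group $W$ is the relative Weyl group of a unipotent $e$-cuspidal pair of $C_{\bL^*}(s)$.
\item[\rm(d)] The character $\lambda$ extends to $N$.
\end{itemize}
\end{thm}

For the blocks and their defect groups see \cite{CE99,KM13,KM15} and \cite[Section~5, Tables~1--19]{AHL}. The labelling, the formula in (b) and part (c) come from \cite[Theorem~3.2]{BMM}, because Jordan decomposition commutes with Lusztig induction in these groups \cite[Theorems~4.7.2, 4.7.5]{GM}. The basic sets are given by \cite[Theorem~5.1]{GH} and, for $\ell=3$ and $s\ne1$, by \cite[Proposition~5.8]{AHL}. For the non-principal unipotent $3$-block of $G$ one uses \cite[Lemmas~3.7(a), 5.7]{AHL}, as this block meets only Lusztig series of elements whose centralizers are Levi subgroups.

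Part (d) follows from \cite[Theorems~3.9(b), 7.1(b)]{AHL} whenever $Z$ is a weight subgroup. In the remaining cases, $\ell=3$ and $W$ is $S_3$ or $S_3\times2$, and $\lambda$ is the restriction of a linear character of $L$.

Let $\Sigma_\lambda$ be the stabilizer of $(\bM,\lambda)$ in $\Sigma$, so that $\Sigma=L\Sigma_\lambda$. Let $\zeta\in\mathbb Z_\ell$ be the root of unity congruent to $q$. Take the cocharacter group of the $\Phi_e$-part of $Z(\bM)/Z(\bL)$, tensor it with $\Q_\ell$, and let $E$ be the eigenspace on which $F$ acts as $q\zeta^{-1}$. Then $W$ acts on $E$ as a reflection group. It has no non-zero fixed vector, because $s$ is isolated. The group $\Sigma_\lambda$ acts on $E$ through its projection to $A$, up to powers of $q\zeta^{-1}$.

Each $F$-orbit of simple components of $C_{\bL^*}(s)$ contributes at most one irreducible factor to $W$. By (c), the non-cyclic factors are as follows. Here $\varepsilon=\pm1$ and $\ell\mid q-\varepsilon$ if $e\le2$.
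\[
\begin{array}{c|c|c}\hline\hline
e&\text{component}&\text{factor of }W\\ \hline
1,2&A_2^{\varepsilon}(q),\ A_3^{\varepsilon}(q),\ A_3^{-\varepsilon}(q)&S_3,\ S_4,\ W(B_2)\\
1,2&B_n(q),\ C_n(q)&W(B_n)\text{ or }W(B_{n-2})\\
1,2&F_4(q)&W(F_4)\text{ or }W(B_2)\\
3,6&F_4(q)&G_5\\
4&B_4(q),\ F_4(q)&G(4,1,2),\ G_8\\ \hline\hline
\end{array}
\]

\subsection*{The action on characters}
Let $\bM\le\bK\le\bL$ be $e$-split. The Dynkin diagram of $C_{\bK^*}(s)$ is a proper subdiagram of the extended diagram of $F_4$. So two of its components can have the same type and the same root length only if both have type $A_1$. We call $\bK$ \emph{special} if $e\le2$ and $C_{\bK^*}(s)$ has two such components, both $F$-stable. In this case $C_{\bK^*}(s)$ has type $A_1^2$ or $A_1^2\tilde A_1$, and $W_K$ is elementary abelian of order $4$ or $8$.

\begin{lem}\label{action}
The characters $\chi^K_\eta$ are $\ell$-rational. Let $a\in\Sigma$ stabilize $\bK$ and $b_K$.
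\begin{itemize}
\item[\rm(a)] If $\bK$ is not special, then $a$ fixes all $\chi^K_\eta$, and hence all of $\IBr(b_K)$. If moreover $a\in\Sigma_\lambda$, then some element of $aW_K$ acts as a scalar on each non-trivial irreducible summand of the $W_K$-module $E$, and $a$ acts trivially on $\Irr(W_K)$.
\item[\rm(b)] If $\bK$ is special, the same conclusions hold unless $a$ interchanges the two components of type $A_1$. In that case $a$ acts on the set of the $\chi^K_\eta$ as an involution fixing half of its elements. If $a\in\Sigma_\lambda$, it acts in the same way on $\Irr(W_K)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $(\bK,s)=(\bG,1)$. Field automorphisms fix all unipotent characters \cite[Theorem~2.5]{Ma}. The only irrational ones are $F_4[\pm i]$ and $F_4[\theta^{\pm1}]$, with fields of values $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$; see \cite{Ge}. For these, $|G|/\chi(1)$ equals $4q^{20}\Phi_4^2\Phi_8\Phi_{12}$ and $3q^{20}\Phi_3^2\Phi_6^2\Phi_{12}$, respectively. As the principal $3$-block is excluded, they can lie in $b$ only if $\ell\equiv1\pmod4$, respectively $\ell\equiv1\pmod 3$. Their values then lie in $\Q_\ell$.

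In all other cases, $C_{\bK^*}(s)$ has only components of types $A$, $B$ and $C$, so its unipotent characters are rational. The center of $\bK$ is connected. Hence Jordan decomposition is equivariant for group and Galois automorphisms \cite[Theorem~3.1]{CS}, \cite{SV}. It follows that the $\chi^K_\eta$ are $\ell$-rational. It also follows that $a$ acts on them through a bijective endomorphism of $C_{\bK^*}(s)$ preserving root lengths. Such an endomorphism can move a unipotent character only by interchanging two $F$-stable components of type $A_1$. If $e>2$, these components contribute the same factor to all $\chi^K_\eta$. This proves the assertions on the $\chi^K_\eta$.

Now let $a\in\Sigma_\lambda$. It normalizes $W_K$ and permutes its factors as it permutes the components of $C_{\bK^*}(s)$. In the exceptional situation of (b), it thus interchanges two of the generating reflections, which gives the claim. Otherwise it normalizes every factor.

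For the reflection groups that occur, the normalizer in the general linear group is generated by the group and the scalars, except for $W(B_2)$, $W(F_4)$ and $G_5$. For these three there is one further coset, which interchanges the two orbits of reflecting hyperplanes \cite[Proposition~3.13]{BMM2}. The Levi subgroups of $C_{\bK^*}(s)$ attached to the two orbits form one of the pairs
\[
(A_1,\tilde A_1),\quad (A_1(q),A_1(q^2)),\quad (B_3,B_2A_1),\quad (B_3,C_3),\quad (A_2,\tilde A_2),
\]
up to common factors. None of these pairs can be interchanged by $a$. So $a$ acts by scalars modulo $W_K$. Finally, the characters of $W_K$ have values in $\Q(\zeta)\subseteq\Q_\ell$, so they are fixed by $\cH$.
\end{proof}

\subsection*{A chain of Levi subgroups}

\begin{prop}\label{chain}
There is a chain $\bL=\bM_0>\dots>\bM_n=\bM$ of $e$-split Levi subgroups with the following properties, where $W_i=W_{M_i}$ and $Z_i=Z(M_i)_\ell$.
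\begin{itemize}
\item[\rm(a)] The stabilizer of the chain in $\Sigma_\lambda$ maps onto $\Sigma/L$.
\item[\rm(b)] Restriction from $W_i$ to $W_{i+1}$ is multiplicity free. If $\bM_{i+1}$ is special, then $W_i$ is abelian.
\item[\rm(c)] The group $Z_{i+1}/Z_i$ is cyclic and non-trivial. Let $Q_{i+1}/Z_i$ be its subgroup of order $\ell$. Then $C_{\bM_i}(d)=\bM_{i+1}$ for $d\in Q_{i+1}\setminus Z_i$, and $N_{M_i}(\bM_{i+1})/M_{i+1}$ acts faithfully on $Q_{i+1}/Z_i$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $\bL$ is not special. We choose a maximal chain of parabolic subgroups $W_i$ of $W$. First remove the cyclic factors, one at a time. Then descend in each remaining factor, using the inclusions
\begin{gather*}
S_m>S_{m-1},\qquad W(B_m)>W(B_{m-1}),\qquad W(F_4)>W(B_3),\\
G(4,1,2)>C_4,\qquad G_8>C_4,\qquad G_5>C_3,
\end{gather*}
where in the second line $C_m$ is the group generated by a reflection of order~$m$. Let $\bM_i$ be the centralizer in $\bL$ of the $\Phi_e$-torus corresponding to $E^{W_i}$. Each $E^{W_i}$ is a sum of subspaces of the irreducible summands of $E$. So (a) follows from Lemma~\ref{action}(a).

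All the displayed inclusions are multiplicity free. This is the branching rule for the imprimitive groups, and for $W(F_4)$ see \cite{RT}. Up to linear twists, an irreducible representation of $G_5$ is a $j$th symmetric power of the reflection representation with $j\le2$. For $G_8$ it is such a power with $j\le3$, or the two-dimensional representation of the quotient $S_3$. In each case the reflection has distinct eigenvalues. No $\bM_i$ is special, because the cyclic factors were removed first. This proves (b).

Now suppose that $\bL$ is special. Then $\bM$ is a torus. If $|W|=8$, first remove the factor belonging to the component $\tilde A_1$. In both cases we are now in a Levi subgroup of type $B_2$, whose Weyl group $D_8$ meets $W$ in a four-group. Pass to a Levi subgroup of type $A_1$ whose reflection $t$ lies outside this four-group, and then to $\bM$. On the corresponding plane, $\Sigma_\lambda$ acts by scalar multiples of elements of $D_8$. Modulo $W$, these elements can be taken in $\langle t\rangle$. This gives (a), and (b) is clear.

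In (c), the order polynomial of the torus $Z(\bM_{i+1})/Z(\bM_i)$ contains $\Phi_e$ exactly once. No other factor has a value divisible by $\ell$. For $\ell\ge5$ this follows from the order formula for $G$. For $\ell=3$ it holds because $F$ acts on $Z(\bM)/Z(\bL)$ as $\varepsilon q$ times a map of order at most $2$. Hence $Z_{i+1}/Z_i$ is cyclic and non-trivial. The group $N_{M_i}(\bM_{i+1})/M_{i+1}$ acts faithfully by roots of unity on the corresponding line over $\Q_\ell$. As $\ell$ is odd, it also acts faithfully on $Q_{i+1}/Z_i$.

If $\ell$ is good for $\bM_i$, then $\mathbf C=C_{\bM_i}(d)$ is a Levi subgroup containing $\bM_{i+1}$. As $d\in Z(C)\setminus Z_i$, the torus $Z(\mathbf C)/Z(\bM_i)$ has a factor $\Phi_e$. So $Z(\mathbf C)$ contains the $\Phi_e$-part of $Z(\bM_{i+1})$, and $\mathbf C=\bM_{i+1}$.

It remains to consider $\ell=3$ and $\bM_i=\bG$. Then either $\bM$ has type $B_2$, or our first step is one of $B_4>B_3$, $C_3A_1>C_3$ and $A_3\tilde A_1>A_3$ in $C_{\bG^*}(s)$. In all these cases $\bM_1$ has type $B_3$ or $C_3$. It is the centralizer of its central elements of order $3$ by \cite[Subsection~6.1]{AHL}.
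\end{proof}

Put $b_i=b_{M_i}$. Let $d\in Q_{i+1}\setminus Z_i$, let $g\in M_{i+1}$ be $\ell$-regular, and let $\chi=\chi^{M_i}_\eta$. Generalized decomposition maps commute with Lusztig restriction \cite[Theorem~21.4]{CE}. Moreover, $d$ lies in the kernel of every character of $M_{i+1}$ in the Lusztig series of an $\ell'$-element. Therefore
\begin{equation}\label{gendec}
\chi(dg)={}^*\!R^{\bM_i}_{\bM_{i+1}}(\chi)(g).
\end{equation}
By Brauer's Second Main Theorem, the $(Z_i,b_i)$ form a chain of $b$-Brauer pairs.

\section{The action on the set of weights}

\begin{prop}\label{extension}
The character $\lambda$ has a $\Sigma_\lambda$-invariant extension $\tilde\lambda$ to $N$.
\end{prop}

\begin{proof}
Let $H$ be a reflecting hyperplane of $W$, and let $\bK$ be the corresponding $e$-split Levi subgroup. Then $W_K$ is the pointwise stabilizer of $H$, a cyclic $\ell'$-group. In particular, $\bK$ is not special. The block $b_K$ has defect group $Z$, and $Z/Z(K)_\ell$ is cyclic.

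For a block with cyclic defect group, taking the head of the Green correspondent gives a bijection between its simple modules and those of its Brauer correspondent. This bijection commutes with group and Galois automorphisms; see \cite[Section~4]{KS2} and \cite[Section~10]{FFZ1}. Applied to $K/Z(K)_\ell$, it identifies $\IBr(b_K)$ with the set of extensions of $\lambda$ to $N_K(\bM,\lambda)$. By Lemma~\ref{action}(a), the stabilizer of $H$ in $\Sigma_\lambda$ fixes each of these extensions. We can therefore choose an extension $\lambda_H$ for every $H$ such that the family $(\lambda_H)$ is $\Sigma_\lambda$-stable.

Restriction identifies the linear characters of a reflection group with the conjugation invariant families of characters of the hyperplane stabilizers \cite[Theorem~2.3]{St}. Together with Theorem~\ref{known}(d), this shows that exactly one extension of $\lambda$ to $N$ restricts to all the $\lambda_H$. This extension is $\Sigma_\lambda$-invariant.
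\end{proof}

The weights with subgroup $Z$ are given by the characters $\tilde\lambda\eta$, where $\eta\in\Irr(W)$ has defect zero. If $\ell\nmid|W|$, there are no other weights.

\subsection*{Non-abelian defect groups}
Suppose that $\ell$ divides $|W|$. Then $\ell=3$, the group $\bM$ is a torus, and a defect group $D$ contains $Z$ with index $3$. Moreover, $Z$ is characteristic in $D$ by \cite[Lemma~6.9]{AHL}. We take all Brauer pairs inside a maximal pair $(D,b_D)$ containing $(Z,b_M)$.

By \cite[Theorems~3.9(b), 7.1 and Tables~2--17, 26]{AHL}, exactly two classes of Brauer pairs other than $(Z,b_M)$ carry weights. One is that of $(D,b_D)$. For the other, $R$ is a central product of an abelian group with $3^{1+2}_+$, and $\Out_L(R,b_R)$ has a normal subgroup $\SL_2(3)$ of $2$-power index acting naturally on $R/Z(R)$. The weights at $(R,b_R)$ all have degree $3$ and restrict to the Steinberg character of $\SL_2(3)$. They form a regular orbit under the linear characters of $\Out_L(R,b_R)/\SL_2(3)$.

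\begin{lem}\label{nonabelian}
Let $x\in\cW(b)$ have a non-abelian weight subgroup. Then $\Sigma$ fixes $x$. Let $L\le V\le\Sigma$, and let $\hat\lambda$ be an extension of $\tilde\lambda$ to $N_{\hat L}(Z,b_M)$ that lies in $\hat b_Z$ and has cocycle $\mu$. Then $x$ has an admissible extension with cocycle $\mu$.
\end{lem}

\begin{proof}
Let $x$ be the class of $(R,b_R,\varphi)$, where we allow $R=D$. Then $RZ=D$ and $C_Z(R)=Z(D)\le R$. The centralizer of $Z(D)$ in $\bL$ is a Levi subgroup of type $A_2$; for $\bL=\bG$ see \cite[Lemma~6.7]{AHL}. The group $R$ induces a $3$-cycle in the Weyl group of this Levi subgroup, and it normalizes $R\cap Z$ without centralizing it. Hence $C_{\bL}(R\cap Z)=\bM$.

Let $\Gamma$ be the stabilizer in $\Sigma$ of $(R,b_R)$ and $R\cap Z$, and put $B=\Gamma\cap L$. By the previous paragraph, $\Gamma\le\Sigma_\lambda$. We also have $\Sigma=L\Gamma$. Indeed, the class of $(R,b_R)$ is $\Sigma$-stable, and for $R\ne D$ the group $\SL_2(3)$ is transitive on the four lines of $R/Z(R)$.

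If $R=D$, then $B=N_L(D,b_D)$, and we put $\varphi_0=\varphi$. Otherwise $B$ maps onto a Sylow $3$-normalizer of $\Out_L(R,b_R)$. We then let $\varphi_0$ be the character of $B$ on the line fixed by this Sylow subgroup in the $k$-representation $\varphi$. The map $\varphi\mapsto\varphi_0$ is injective and $\Gamma$-equivariant. It also matches the extensions of $\varphi$ with those of $\varphi_0$. The $3'$-part of $B\cap M$ centralizes $R$, so $\varphi_0$ lies over the restriction of $\lambda$ to $B\cap M$. Thus $\varphi_0=\tilde\lambda_B\,\xi$, where $\xi$ is an irreducible Brauer character of the image of $B$ in $W$.

Let $W^\pm$ be generated by $W$ and the sign changes on the irreducible summands of $E$. By Lemma~\ref{action}(a), the action on $E$, taken modulo scalars congruent to $1$ on each summand, gives a homomorphism $\rho\colon\Sigma_\lambda\to W^\pm$. Up to a factor of order $2$, the group $W$ is one of $S_3$, $S_4$, $W(B_3)$ and $W(B_4)$. In each case $N_{W^\pm}(\rho(R))/\rho(R)$ is an elementary abelian $2$-group. So $\xi$ extends to a homomorphism $\hat\xi\colon\Gamma\to\{\pm1\}$ that factors through $\rho$. Hence $\Gamma$ fixes $\varphi_0$, and $\Sigma$ fixes $x$.

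A $3'$-element of $\Gamma\cap A$ centralizing $R$ centralizes $C_Z(R)$. By Thompson's $A\times B$ lemma it centralizes $Z$, so it lies in the kernel of $\rho$. Thus $\hat\xi$ is trivial on the support of $\hat b_R$. Next, $Z$ is normal in $N_{\hat L}(Z,b_M)$, so $\hat b_{R\cap Z}=\hat b_Z$. As $\hat\lambda$ is a linear Brauer character, it takes the value $1$ on $\Br_R(\hat b_{R\cap Z})=\hat b_R$. Therefore $\hat\lambda\hat\xi$ is an extension of $\varphi_0$ that lies in $\hat b_R$ and has cocycle $\mu$. The corresponding extension of $\varphi$ has the required properties.
\end{proof}

\begin{cor}\label{sets}
The $\Sigma$-sets $\IBr(b)$ and $\cW(b)$ are isomorphic. If $\bL$ is not special, $\Sigma$ acts trivially on both.
\end{cor}

\begin{proof}
Both sets have $|\Irr(W)|$ elements. This follows from Theorem~\ref{known} and, if $\ell$ divides $|W|$, from \cite[Theorem~7.1(a)]{AHL}. If $\bL$ is not special, the action is trivial by Lemma~\ref{action}(a), Proposition~\ref{extension} and Lemma~\ref{nonabelian}.

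If $\bL$ is special, then $\cW(b)\cong\Irr(W)$ by Proposition~\ref{extension}. The basic set $\{\chi^L_\eta\}$ has the same permutation character as $\IBr(b)$. By Lemma~\ref{action}(b), the group $\Sigma$ acts on $\IBr(b)$ and $\Irr(W)$ through the same quotient of order at most $2$, with the same number of fixed points.
\end{proof}

\section{The descent}

\begin{thm}\label{good}
The triple $(\Sigma,L,b)$ is good.
\end{thm}

\begin{proof}
By Corollary~\ref{sets} and Lemma~\ref{sylow}, we may fix $L\le V\le\Sigma$ with $V/L$ an $r$-group, $r\ne\ell$. We must show that all $V$-invariant elements of $\IBr(b)\cup\cW(b)$ are $V$-linked.

We use the chain of Proposition~\ref{chain}. On the stabilizer of $\bM_0,\dots,\bM_j$, the action on $Q_j/Z_{j-1}$ defines a homomorphism $\omega_j$ to $\F_\ell^\times$. Let $V^i$ be the group of those $a\in V$ that stabilize $(\bM_j,b_j)$ and for which $\omega_j(a)$ has $r$-power order, for all $1\le j\le i$. Put
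\[
H_i=V^i\cap A,\qquad \hat b_i=\Br_{Z_i}(\hat b)\,b_i .
\]
Thus $H_0=\hat L$ and $\hat b_0=\hat b$. By Proposition~\ref{chain}(a) we have $V=LV^n$. By Proposition~\ref{chain}(c), the natural map
\begin{equation}\label{embed}
V^i/M_i\longrightarrow V/L\times(\F_\ell^\times)^i
\end{equation}
is injective, so $V^i/M_i$ is an abelian $r$-group. An element of $\hat L$ that centralizes $Z_i$ and fixes $b_i$ fixes all smaller Brauer pairs, and so lies in $H_i$. Hence $\hat b_i$ is a central idempotent of $kH_i$, and $\omega_1,\dots,\omega_i$ are trivial on its support.

Call a cocycle $\mu\colon V/L\to\Lambda$ \emph{terminal} if $\lambda$ has a $\mu$-stable extension to $H_n$ lying in $\hat b_n$. As $\lambda$ is irreducible modulo $\ell$ and $H_n/M$ is an $\ell'$-group, it does not matter whether we use ordinary or Brauer characters here.

\smallskip\noindent
\emph{Step 1. Two terminal cocycles differ by a coboundary of $\Lambda_0$.}

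Let $\psi$ and $\psi'$ be the corresponding extensions of $\lambda$. By \eqref{embed}, we have $\psi'=\nu\omega\psi$, where $\nu\in\Lambda$ and $\omega$ is a product of powers of the $\omega_j$. The character $\omega$ is $V^n$-invariant, because it is defined on $V^n$ and has values in $\F_\ell$. It is trivial on the support of $\hat b_n$. So $\psi$ and $\nu\psi$ both lie in $\hat b_n$, and hence $\nu\in\Lambda_0$. The two cocycles differ by the coboundary of $\nu$.

It now suffices to show that every $V$-invariant Brauer character or weight has an admissible extension with terminal cocycle.

\smallskip\noindent
\emph{Step 2. Brauer characters.}

Let $i<n$. Suppose that $\psi\in\IBr(H_i)$ is $\mu$-stable, lies in $\hat b_i$, and restricts to some $\theta\in\IBr(b_i)$. We construct such a character for $i+1$. This suffices: an admissible extension is such a character for $i=0$, and $\lambda$ gives the only Brauer character of $b_n$.

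The matrix $(d_{\chi\theta'})$ expressing the basic set $\{\chi^{M_i}_\eta\}$ in terms of $\IBr(b_i)$ is invertible over $\mathbb Z$ and invariant under the $r$-group $V^i/M_i$. Its submatrix on the invariant characters is therefore invertible modulo $r$. Indeed, in the product of the matrix with its inverse, the non-trivial orbits contribute multiples of $r$ to the entries indexed by invariant characters. In particular, there is a $V^i$-invariant $\chi=\chi^{M_i}_\eta$ with $r\nmid d_{\chi\theta}$.

Let $P$ be the projective cover of $\psi$ over $\cO$. As $H_i/M_i$ is an $\ell'$-group, $P$ restricts to the projective cover of $\theta$. Since $\chi$ is $\ell$-rational and invariant, we can form the $\cO H_i$-lattice $U=e_\chi P$, where $e_\chi$ is the central idempotent of $\chi$. It affords the character $d_{\chi\theta}\chi$ on $M_i$, so $Z_i$ acts trivially on it. From $P^a\cong\mu_a\otimes P$ we get
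\[
U^a\cong\mu_a\otimes U\qquad(a\in V^i).
\]

Apply Lemma~\ref{tate} to $U$ and $Q=Q_{i+1}$. Restrict $\delta_U$ to $H_{i+1}$, and let $\delta$ be its part lying over $b_{i+1}$. Then $\delta$ is $\mu$-stable. By Lemma~\ref{tate}(b), all its constituents lie in $\Br_Q(\hat b_i)b_{i+1}$. This is a central idempotent of $kH_{i+1}$. It is thus supported on the centralizer of the normal $\ell$-subgroup $Z_{i+1}$, and so it equals $\hat b_{i+1}$. By Lemma~\ref{tate}(a), equation \eqref{gendec} and Theorem~\ref{known}(b), we have
\begin{equation}\label{branch}
\delta_{M_{i+1}}=d_{\chi\theta}\sum_{\eta'}\pm\langle\eta_{W_{i+1}},\eta'\rangle\,\chi^{M_{i+1}}_{\eta'}
\end{equation}
on $\ell$-regular elements.

By Proposition~\ref{chain}(b), every non-zero coefficient in \eqref{branch} is $\pm d_{\chi\theta}$. At least one of the characters occurring is $V^{i+1}$-invariant. If $\bM_{i+1}$ is not special, all of them are, by Lemma~\ref{action}(a). If it is special, then $\eta$ is linear and the sum has a single term.

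The submatrix of decomposition numbers on the $V^{i+1}$-invariant characters is again invertible modulo $r$. Hence some $V^{i+1}$-invariant element of $\IBr(b_{i+1})$ has multiplicity prime to $r$ in \eqref{branch}. By Lemma~\ref{parity}, a constituent of $\delta$ is a $\mu$-stable extension of it. This is the required character.

\smallskip\noindent
\emph{Step 3. Weights with subgroup $Z$.}

Let $\tilde\lambda\eta$ be $V$-invariant, and let $\psi_0$ be an admissible extension with cocycle $\mu$. We view it as an ordinary character. Put $N_i=N\cap M_i$. This is a normal subgroup of $V^i\cap\Sigma_\lambda$ of $r$-power index.

Suppose that $\psi_i$ is a $\mu$-stable character of $H_i\cap\Sigma_\lambda$ extending $\tilde\lambda_{N_i}\eta_i$, where $\eta_i\in\Irr(W_i)$. The restriction of $\eta_i$ to $W_{i+1}$ is multiplicity free. It has a constituent $\eta_{i+1}$ that is invariant under $V^{i+1}\cap\Sigma_\lambda$, by Lemma~\ref{action}(a) or because $\eta_i$ is linear. By Lemma~\ref{parity}, the restriction of $\psi_i$ has a $\mu$-stable constituent $\psi_{i+1}$ extending $\tilde\lambda_{N_{i+1}}\eta_{i+1}$.

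All these groups contain the support of $\hat b_n$, so all $\psi_i$ lie in $\hat b_n$. The last one, $\psi_n$, extends $\lambda$ to $H_n$. So $\mu$ is terminal.

\smallskip\noindent
\emph{Step 4. The other weights.}

These are covered by Lemma~\ref{nonabelian}. The cocycle of the character $\hat\lambda$ in that lemma is terminal, as one sees by restricting $\hat\lambda$ to $H_n$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection*{The principal $3$-block}

\begin{prop}\label{principal}
Let $\ell=3$, let $b$ be the principal block of $G$, and let $\Sigma=(G\rtimes\langle F_p\rangle)\times\cH$. Then $\Sigma$ acts trivially on $\IBr(b)$ and $\cW(b)$, and $(\Sigma,G,b)$ is good.
\end{prop}

\begin{proof}
The unipotent characters in $b$ have values in $\Q(\sqrt{-3})$, so they are fixed by $\Sigma$. By \cite[Lemma~5.5]{AHL}, their reductions span the same $\Q$-space as $\IBr(b)$. Hence $\Sigma$ acts trivially on $\IBr(b)$. By the main theorem of \cite{AHL}, the sets $\IBr(b)$ and $\cW(b)$ have the same size, and $F_p$ acts trivially on $\cW(b)$.

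The weights of $b$ are defect zero characters of the groups $O=\Out_G(R)$ listed in \cite[Tables~1, 26]{AHL}. If $O$ is $2^3$, $\SL_3(3)$ or $W(F_4)$, these characters are rational. In the other cases, the description of $N_G(R)$ given there shows that
\[
Q_8\times Q_8\le O\le\GL_2(3)\times\GL_2(3)\quad\text{or}\quad Q_8\le O\le\GL_2(3)\times2^2 .
\]
Every irreducible representation of $Q_8$ in characteristic $3$ extends over $\F_3$ to its stabilizer in $\GL_2(3)$. The irreducible Brauer characters of the subgroups of $S_3\times S_3$ and $S_3\times2^2$ have values $\pm1$. By Clifford theory, all irreducible Brauer characters of $O$ are realized over $\F_3$. So $\cH$ acts trivially on $\cW(b)$.

Now let $G\le V\le\Sigma$. Let $\mathbf T$ be a Sylow $\Phi_e$-torus of $\bG$, and let $P\le N_G(\mathbf T)$ be a Sylow $3$-subgroup of $G$. Every coset of $G$ in $\hat G$ contains an element that normalizes $\mathbf T$, acts on $T$ as a power map, and centralizes the Weyl group. The Weyl group contains $-1$, so we may take the exponent to be congruent to $1$ modulo $3$. By the Frattini argument, we may also take this element to normalize $P$ and to have order prime to $3$. It then acts trivially on $P\cap T$ and on $P/(P\cap T)$, so it centralizes $P$.

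Thus $\hat G=GC_{\hat G}(P)$. Take $\hat b$ to be the principal block. A character in $\Lambda_0$ lies in $\hat b$, so it is trivial on the $3'$-elements of $C_{\hat G}(P)$. Therefore $\Lambda_0=1$, and Lemma~\ref{sylow} completes the proof.
\end{proof}

\subsection*{Conclusion}

\begin{thm}\label{field}
Let $G=F_4(q)$ with $q$ a power of $p$, let $A=G\rtimes\langle F_p\rangle$, and let $\ell\ne p$ be an odd prime. For every $\ell$-block $b$ of $G$ there is an $(A\times\cH)_b$-equivariant bijection $\IBr(b)\to\cW(b)$, and every such bijection satisfies \eqref{triples}.
\end{thm}

\begin{proof}
This is trivial for blocks of defect zero. For the other blocks, the triple $((A\times\cH)_b,G,b)$ is good by Proposition~\ref{principal}, or by Corollary~\ref{jordan} and Theorem~\ref{good}. Now apply Lemma~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(a) For odd $q$, the Schur multiplier of $G$ is trivial and $A=\Aut(G)$. The claim is Theorem~\ref{field} if $\ell\ne p$, and \cite[Theorem~1.6]{FFZ2} if $\ell=p$.

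(b) Let $q$ be even and let $b\subseteq\cE_\ell(G,s)$ have positive defect. Centralizers of types $A_1^2$ and $A_1^2\tilde A_1$ do not occur \cite[Subsection~4.9]{AHL}. By Corollaries~\ref{jordan} and~\ref{sets} and Proposition~\ref{principal}, the group $(A\times\cH)_b$ acts trivially on $\IBr(b)$ and $\cW(b)$. It has index at most $2$ in $(\Aut(G)\times\cH)_b$. In view of Theorem~\ref{field}, it suffices to show that an element $a$ of the non-trivial coset, if there is one, has the same number of fixed points on both sets.

Such an element interchanges long and short roots. So $C_{\bG^*}(s)$ is a torus or has type $F_4$, $A_2\tilde A_2$, $B_2$ or $A_1\tilde A_1$. For the types $F_4$ and $A_2\tilde A_2$, the element $s$ is conjugate to $s^\ell$, and the proof of Lemma~\ref{action} shows that $\cH$ stabilizes $b$. We may then take $a\in\Aut(G)$, and the main theorem of \cite{AHL} applies.

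In the other cases, apply Corollary~\ref{jordan} with the group $\Aut(G)$. We have $L=Z(L)\times L'$, where $L'$ is trivial, $\Sp_4(q)$ or $\SL_2(q)^2$. This reduces the claim to a unipotent block of $L'$. If its defect group is cyclic, we use the bijection recalled in the proof of Proposition~\ref{extension}. Otherwise it is the principal block, and $W$ is $D_8$ or $2^2$. Then $a$ interchanges the two classes of reflections, so it has exactly one non-trivial orbit on $\Irr(W)$, of length $2$. The same holds for its action on the unipotent characters of the block \cite[Theorem~2.5]{Ma}. These form a basic set, so the numbers of fixed points agree.
\end{proof}

\end{document}
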